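# Supermatrix duality from a heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desrosiers and Eynard found a duality that exchanges the sources $X$ and the external field $Y$ of a Gaussian supermatrix integral. We derive it by differentiating one superdeterminant twice: $\operatorname{sdet}(X\otimes1-1\otimes Y)$ is annihilated by the sum of the Laplacians in $X$ and $Y$. The proof needs no diagonalization, auxiliary fields or diagrams. It holds for all sizes, corrects the signs of the original formula, and covers the conjectured case of non-diagonal $X$ and $Y$. We also treat convergent integrals and integration domains with non-zero filling fractions.

**Contents.** 1. Introduction. 2. Heat equation. 3. Duality. 4. Other integration domains. 5. Conclusion. Appendix A. Supermatrices.

## 1. Introduction

We give a short proof of the duality of Desrosiers and Eynard [7]. It concerns the partition function

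$$
Z^{\hbar}_{(m|n),(p|q)}(X,Y)=e^{-\frac1{2\hbar}\operatorname{str}Y^2}\Big\langle e^{\frac1\hbar\operatorname{str}MY}\prod_{j=1}^{m+n}\operatorname{sdet}(x_j-M)^{\sigma_j}\Big\rangle_\hbar . \tag{1.1}
$$

For all $m,n,p,q\ge0$, with $r=(m-n)(p-q)$, we prove that

$$
Z^{\hbar}_{(m|n),(p|q)}(X,Y)=(-1)^r\,Z^{-\hbar}_{(p|q),(m|n)}(Y,X)=\mathrm i^{\,r}\,Z^{\hbar}_{(p|q),(m|n)}(\mathrm iY,\mathrm iX). \tag{1.2}
$$

The notation is as follows. The sources form a supermatrix $X=\operatorname{diag}(x_j)$ of size $m+n$, and the external field $Y=\operatorname{diag}(y_a)$ has size $p+q$. The sign $\sigma_j$ is $+1$ for $j\le m$ and $-1$ otherwise. Likewise $\tau_a$ is $+1$ for $a\le p$ and $-1$ otherwise. We drop the sizes from $Z$ when its arguments determine them. The average is taken over the Hermitian supermatrices $H(p|q)$:

$$
\langle f(M)\rangle_\hbar=\frac{\int dM\,e^{-\frac1{2\hbar}\operatorname{str}(IM)^2}f(IM)}{\int dM\,e^{-\frac1{2\hbar}\operatorname{str}(IM)^2}},\qquad I=\operatorname{diag}(1_p,\mathrm i\,1_q).
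$$

As in [7, §3.2], the integral (1.1) is formal: the product of superdeterminants is expanded and integrated term by term. We expand around $M=Y$, the centre of the Gaussian weight. This gives a power series in $\hbar$ with coefficients rational in $X$ and $Y$. Expanding in powers of $1/x_j$ instead only re-expands these coefficients. The few facts we need about supermatrices are collected in Appendix A.

The duality is printed in [7, Eq. (1.2)] as $Z^\hbar(X,Y)=Z^\hbar(Y,X)$, but the signs in (1.2) cannot be omitted. For $n=q=0$ and $m=p=1$, the two sides of the printed formula are $x-y$ and $y-x$. For $n=q=0$, $m=2$ and $p=1$, they are $(x_1-y)(x_2-y)\pm\hbar$. The factors $\mathrm i$ already occur for ordinary matrices [4, 6].

Several approaches to such dualities are known. The one in [7] passes through ribbon graphs, loop equations and the symplectic invariants of [8]. Kimura [12] uses the supergroup Itzykson–Zuber formula and Cauchy determinants. Brézin and Hikami [4, 5] introduce auxiliary vectors and make a Hubbard–Stratonovich transformation. For ordinary matrices, the duality can also be read as duality of ribbon graphs [14, 9].

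The closest work to ours is that of Desrosiers [6, §4.1]. The idea of writing both averages as heat operators acting on one kernel is taken from there, where it is carried out for $\beta$-ensembles with the Dunkl transform. Related kernel identities in eigenvalue variables appear in [11]. Heat equations in the matrix entries were used for ordinary random matrices by Grela [10], with Grassmann integrals, and by Liu and Zhang [13], with minors.

Our contribution is Proposition 2, which obtains the kernel identity for two arbitrary supermatrices directly from $\operatorname{sdet}=\exp\operatorname{str}\ln$. The whole proof of (1.2) is in Sections 2 and 3. Section 4, which that proof does not use, deals with convergence and with the filling fractions of [7, §5].

## 2. Heat equation

### 2.1. Gaussian averages

Completing the square gives, for every even supermatrix $J$,

$$
\langle e^{\operatorname{str}JM}\rangle_\hbar=e^{\frac\hbar2\operatorname{str}J^2}. \tag{2.1}
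$$

The terms quadratic in $J$ give $\langle M_{ab}M_{cd}\rangle_1=\tau_b\,\delta_{ad}\delta_{bc}$. Hence, for even supermatrices $B$ and $C$,

$$
\langle\operatorname{str}(BM)\operatorname{str}(CM)\rangle_1=\operatorname{str}(BC),\qquad
\langle\operatorname{str}(BMCM)\rangle_1=\operatorname{str}B\,\operatorname{str}C. \tag{2.2}
$$

The first rule is the polarization of (2.1) at second order. The second follows from $\langle MCM\rangle_1=(\operatorname{str}C)\,1$, in which only the even entries $C_{bb}$ contribute.

Define the Laplacian by

$$
\Delta_Yf(Y)=\big\langle\partial_t^2f(Y+tM)\big|_{t=0}\big\rangle_1 .
$$

It is an even differential operator with constant coefficients in the entries of $Y$. We define $\Delta_X$ in the same way, with a Gaussian supermatrix $N$ of size $m+n$. These two operators commute.

**Lemma 1.** *If $f$ is rational and regular at $Y$, then, as power series in $\hbar$,*

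$$
e^{-\frac1{2\hbar}\operatorname{str}Y^2}\big\langle e^{\frac1\hbar\operatorname{str}MY}f(M)\big\rangle_\hbar=\langle f(Y+M)\rangle_\hbar=e^{\frac\hbar2\Delta_Y}f(Y).
$$

*Proof.* For $f(M)=e^{\operatorname{str}JM}$, all three expressions equal $e^{\operatorname{str}JY+\frac\hbar2\operatorname{str}J^2}$ by (2.1). Expanding in the entries of $J$ proves the claim for polynomials. Each order in $\hbar$ involves only a Taylor polynomial of $f$ at $Y$. ∎

### 2.2. The kernel

For arbitrary even supermatrices $X$ and $Y$, of sizes $m+n$ and $p+q$, set

$$
K(X,Y)=\operatorname{sdet}A,\qquad A=X\otimes1-1\otimes Y .
$$

If $X$ is diagonal, then $A$ is block diagonal with blocks $x_j-Y$, whose parities are reversed for $j>m$. Therefore

$$
K(X,Y)=\prod_j\operatorname{sdet}(x_j-Y)^{\sigma_j}.
$$

For non-diagonal $X$, we define $Z$ by putting $K(X,M)$ in place of the product in (1.1).

Exchanging the tensor factors turns $A$ into $-(Y\otimes1-1\otimes X)$, and the identity matrix on the tensor product has supertrace $r$. So

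$$
K(Y,X)=(-1)^rK(X,Y),\qquad K(cX,cY)=c^rK(X,Y). \tag{2.3}
$$

**Proposition 2.** *We have $(\Delta_X+\Delta_Y)K=0$.*

*Proof.* The identity is rational, so we may assume that $A$ is invertible. Its inverse is a polynomial in $A$, since $A$ lies in a finite-dimensional algebra. Thus $A^{-1}=\sum_kB_k\otimes C_k$, a finite sum with even supermatrices $B_k$ and $C_k$. Put

$$
S=\sum_{k,l}\operatorname{str}B_k\,\operatorname{str}B_l\,\operatorname{str}(C_kC_l),\qquad
T=\sum_{k,l}\operatorname{str}(B_kB_l)\,\operatorname{str}C_k\,\operatorname{str}C_l .
$$

For any even $E$, the formula $\operatorname{sdet}(A+tE)=K\exp\operatorname{str}\ln(1+tA^{-1}E)$ gives

$$
\partial_t^2\operatorname{sdet}(A+tE)\big|_{t=0}=K\Big[\big(\operatorname{str}A^{-1}E\big)^2-\operatorname{str}\big(A^{-1}EA^{-1}E\big)\Big].
$$

Take $E=-1\otimes M$. The bracket becomes

$$
\sum_{k,l}\Big[\operatorname{str}B_k\operatorname{str}B_l\,\operatorname{str}(C_kM)\operatorname{str}(C_lM)-\operatorname{str}(B_kB_l)\operatorname{str}(C_kMC_lM)\Big].
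$$

By (2.2) its average is $S-T$, so $\Delta_YK=K(S-T)$. Taking $E=N\otimes1$ exchanges the roles of the $B_k$ and the $C_k$, so $\Delta_XK=K(T-S)$. ∎

## 3. Duality

**Theorem 3.** *The duality (1.2) holds for all $m,n,p,q\ge0$ and all even supermatrices $X,Y$ at which $K$ is regular.*

*Proof.* Since the Laplacians commute, Proposition 2 gives $\Delta_Y^kK=(-\Delta_X)^kK$ for every $k$. By Lemma 1 and (2.3),

$$
Z^\hbar(X,Y)=e^{\frac\hbar2\Delta_Y}K(X,Y)=e^{-\frac\hbar2\Delta_X}K(X,Y)=(-1)^rZ^{-\hbar}(Y,X).
$$

The coefficient of $\hbar^k$ is homogeneous of degree $r-2k$. Hence $Z^\hbar(\mathrm iY,\mathrm iX)=\mathrm i^{\,r}Z^{-\hbar}(Y,X)$, which gives the second equality. ∎

For diagonal $X$ and $Y$, regularity only asks that $x_j\ne y_a$ whenever $\sigma_j\ne\tau_a$. This excludes the poles of the leading term and nothing else. In particular, repeated eigenvalues are allowed. The non-diagonal case is the extension conjectured in [7, §6].

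## 4. Other integration domains

### 4.1. Convergent integrals

**Proposition 4.** *Let $\hbar>0$, and let $X,Y$ be diagonal with*

$$
\operatorname{Re}y_a<0<\operatorname{Re}x_j\quad(j\le m,\ a>p),\qquad
\operatorname{Im}y_a<0<\operatorname{Im}x_j\quad(j>m,\ a\le p). \tag{4.1}
$$

*Then $Z^\hbar(X,Y)=\mathrm i^{\,r}Z^\hbar(\mathrm iY,\mathrm iX)$ holds as an equality of convergent integrals.*

*Proof.* Inside an average, the numerical part of $M$ has a Hermitian upper block and an anti-Hermitian lower block. For $\mathrm iN$ it is the other way round.

Consider $K(uX+\mathrm ivN,\,u'Y+v'M)$, with $v,v'$ real, $u,u'\in[0,1]$ and $\max(u,u')=1$. The numerical part of the block $A_{11}$ in (A.1) is a direct sum of two matrices, indexed by the two kinds of pairs in (4.1). The first has Hermitian part $\operatorname{diag}\operatorname{Re}(ux_j-u'y_a)$. The second has imaginary part $\operatorname{diag}\operatorname{Im}(ux_j-u'y_a)$. Both are bounded below by a positive constant, so the inverses of the two matrices are bounded. Thus $K$ and its derivatives grow at most polynomially in $M$ and $N$.

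The integrals therefore converge, and Cauchy's theorem allows us to translate their contours by $Y$ and by $\mathrm iX$. With $M$ and $N$ independent, put

$$
\Phi(t)=\big\langle K\big(X+\mathrm i\sqrt{\hbar-t}\,N,\ Y+\sqrt t\,M\big)\big\rangle_1,\qquad 0\le t\le\hbar .
$$

The translations, together with (2.3) and $N\to-N$, give $\Phi(\hbar)=Z^\hbar(X,Y)$ and $\Phi(0)=\mathrm i^{\,r}Z^\hbar(\mathrm iY,\mathrm iX)$. Gaussian integration by parts gives $\Phi'(t)=\frac12\langle(\Delta_X+\Delta_Y)K\rangle_1=0$. ∎

Some condition like (4.1) is necessary. For $n=p=1$ and $m=q=0$, with $x$ and $y$ both in the upper half-plane, the two integrals differ by a residue.

### 4.2. Filling fractions

Let $X$ and $Y$ be diagonal, with all entries distinct. For a list of variables $z_\alpha$ carrying signs $e_\alpha$, put

$$
D(z)=\prod_{\alpha<\beta}(z_\alpha-z_\beta)^{e_\alpha e_\beta}.
$$

Give $x_j$ the sign $\sigma_j$ and $y_a$ the sign $\tau_a$. Then $D(x,y)=D(x)D(y)K(X,Y)$ and $D(y,x)=(-1)^rD(x,y)$.

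Filling fractions are defined through the eigenvalue form of the integral. This form is known [1, 12], and we include a derivation.

**Lemma 5.** *We have $D(x)D(y)\,Z^\hbar(X,Y)=\exp\big(\frac\hbar2\sum_a\tau_a\partial_{y_a}^2\big)D(x,y)$.*

*Proof.* Write $y_{ab}=y_a-y_b$ and $\partial_a=\partial_{y_a}$. The eigenvalues of $Y+tM$ are

$$
y_a+tM_{aa}+t^2\sum_{b\ne a}M_{ab}M_{ba}/y_{ab}+O(t^3).
$$

On conjugation-invariant functions, which it preserves, $\Delta_Y$ therefore acts as $\sum_a\tau_a\partial_a^2+2\sum_{a\ne b}\tau_b\,y_{ab}^{-1}\partial_a$. Moreover $\tau_a\partial_a\ln D(y)=\sum_{b\neq a}\tau_b/y_{ab}$, and

$$
\frac{\sum_a\tau_a\partial_a^2D(y)}{D(y)}=\sum_{a\ne b}\frac{\tau_a-\tau_b}{y_{ab}^2}+\sum_{a,b,c\text{ distinct}}\frac{\tau_a\tau_b\tau_c}{y_{ab}\,y_{ac}}=0 .
$$

The first sum vanishes by antisymmetry, and the second by summing cyclically. Hence $D(y)\Delta_Yf=\sum_a\tau_a\partial_a^2(D(y)f)$ for invariant $f$. Iterate this and apply Lemma 1. ∎

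Put $g_t(u)=e^{-u^2/2t}/\sqrt{2\pi t}$, with the square roots for $t=\pm\hbar$ fixed once and for all. Lemma 5 says that $Z^\hbar(X,Y)$ is the expansion, at the saddle $\lambda=y$, of

$$
\frac1{D(x)D(y)}\int D(x,\lambda)\prod_ag_{\tau_a\hbar}(\lambda_a-y_a)\,d\lambda_a . \tag{4.2}
$$

We change the domain by moving eigenvalues from the saddle to the poles. Let $\mu$ be a set of disjoint pairs $(j,a)$ with $\sigma_j=-\tau_a$. For each such pair, integrate $\lambda_a$ counterclockwise around $x_j$, and leave the other variables at the saddle. Call the result $Z^\hbar(X,Y;\mu)$. In the dual model, let $\bar\mu$ denote the transposed pairs, with clockwise circles.

**Theorem 6.** *For every $\mu$, we have $Z^\hbar(X,Y;\mu)=(-1)^rZ^{-\hbar}(Y,X;\bar\mu)$.*

*Proof.* Let $X',Y'$ consist of the unpaired entries, and let $r'$ be the corresponding value of $r$. When $x_j=y_a$ for a pair in $\mu$, the factors of $D$ coupling these two variables to any third one cancel up to sign. So, on the locus where all pairs coincide,

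$$
D(x,y)\prod_{(j,a)\in\mu}(x_j-y_a)=\eta\,D(x',y')
$$

for a constant sign $\eta$. Taking the residues in (4.2) and using Lemma 5, we get

$$
Z^\hbar(X,Y;\mu)=C\,Z^\hbar(X',Y'),\qquad
C=\eta\,(-2\pi\mathrm i)^{|\mu|}\,\frac{D(x')D(y')}{D(x)D(y)}\prod_{(j,a)\in\mu}g_{\tau_a\hbar}(x_j-y_a).
$$

In the dual integral, each residue is taken in the other variable of the pair, and the reversed orientation compensates for this. The Gaussian factors are unchanged, because $-\sigma_j=\tau_a$. Reordering the arguments of $D$ before and after the residues gives

$$
Z^{-\hbar}(Y,X;\bar\mu)=(-1)^{r+r'}\,C\,Z^{-\hbar}(Y',X').
$$

Theorem 3 for $X',Y'$ completes the proof. ∎

Now divide the $x_j$ into groups $P$ and the $y_a$ into groups $Q$, each group standing for one multiple eigenvalue. The filling fractions are $\epsilon_{PQ}=\hbar\nu_{PQ}$, where

$$
\nu_{PQ}=\sum_{(j,a)\in\mu\cap(P\times Q)}\tau_a
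$$

is the signed number of eigenvalues moved from $Q$ to $P$. The corresponding number for $\bar\mu$ is $\sum\sigma_j=-\nu_{PQ}$. Summing Theorem 6 over all $\mu$ with a given $\nu$ yields

$$
Z^\hbar(X,Y;\nu)=(-1)^rZ^{-\hbar}(Y,X;-\nu^{\mathrm t}).
$$

This identity persists in every limit of coalescing eigenvalues that exists. It gives, for these domains, the reversal of filling fractions and orientations stated in [7, §5].

*Remark 7.* In [7, §5], $\ln Z$ is also identified with a sum of symplectic invariants $\mathcal F_g$, for arbitrary $\epsilon$. If this is taken as a definition, the duality becomes the $x\leftrightarrow y$ invariance of the $\mathcal F_g$, which is false without correction terms. Indeed, for $m=n=0$, $Y=0$ and $\hbar(p-q)=1$, the spectral curve is $y^2-xy+1=0$. Its $\mathcal F_g$ with $g\ge2$ are non-zero, while those of the exchanged curve vanish [3, §4.2.1]. Our results concern the integrals. We make no claim about the $\mathcal F_g$ or about non-integer values of $\epsilon/\hbar$.

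## 5. Conclusion

The duality between sources and external field rests on one observation. The second derivative of a superdeterminant is a difference of two terms, and averaging over the other tensor factor exchanges them. The computation does not depend on sizes, parities or multiplicities, so products, ratios and non-diagonal supermatrices are all covered at once.

## Appendix A. Supermatrices

The following facts are standard [2]. Entries lie in a finite-dimensional Grassmann algebra. Each index $a$ has a parity $|a|$, with $\tau_a=(-1)^{|a|}$. A supermatrix $C$ is even if $C_{ab}$ has parity $|a|+|b|$. The supertrace $\operatorname{str}C=\sum_a\tau_aC_{aa}$ is cyclic on even supermatrices. In block form, the superdeterminant is

$$
\operatorname{sdet}A=\frac{\det(A_{00}-A_{01}A_{11}^{-1}A_{10})}{\det A_{11}}. \tag{A.1}
$$

It is regular wherever $A_{11}$ is invertible. It is multiplicative, it satisfies $\operatorname{sdet}e^A=e^{\operatorname{str}A}$, and it is inverted when the parities of all indices are reversed.

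The tensor product of even supermatrices is the even supermatrix

$$
(B\otimes C)_{ja,kb}=(-1)^{|a|(|j|+|k|)}B_{jk}C_{ab},
$$

where the index $ja$ has parity $|j|+|a|$. Direct substitution gives

$$
(B\otimes C)(B'\otimes C')=BB'\otimes CC',\qquad \operatorname{str}(B\otimes C)=\operatorname{str}B\,\operatorname{str}C,
$$

$$
(C\otimes B)_{aj,bk}=(-1)^{|j||a|}\,(B\otimes C)_{ja,kb}\,(-1)^{|k||b|}.
$$

The last formula shows that $C\otimes B$ is conjugate to $B\otimes C$ by a fixed signed permutation that preserves parity.
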